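\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\m}{\mathfrak m}\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}\newcommand{\sP}{\mathscr P}\newcommand{\sD}{\mathscr D}
\newcommand{\brho}{\overline\rho}\newcommand{\rss}{\mathrm{ss}}
\newcommand{\Jr}{J_{\brho}}\newcommand{\tG}{\widetilde\Gamma}\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Ind}{Ind}
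\DeclareMathOperator{\JH}{JH}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\rk}{rk}

\title{On the congruence invariants of subquotients\\ of the mod $p$ cohomology of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $K$ be unramified of degree $f\ge2$ over $\Qp$, and let $\pi$ be a representation of $\GL_2(K)$ cut out in the mod $p$ cohomology of Shimura curves by a Galois representation which is nonsplit reducible at $p$. Breuil, Herzig, Hu, Morra and Schraen computed the invariants of the subquotients of $\pi$ under the first congruence subgroup $K_1$, assuming multiplicity one and a genericity condition that grows linearly with $f$. We compute them for every multiplicity and under a genericity condition independent of $f$, together with the next layer of the $K_1$-socle filtration. In the minimal case, and for every multiplicity if $p$ is large, we also compute the $\Ext$ groups in all degrees between Serre weights and these subquotients.
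\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The main results}\label{sec:results}

We fix a prime $p$, a totally real field $F$ in which $p$ is inert, and a quaternion algebra $D$ over $F$, split at the place $v\mid p$ and at a single infinite place. Put $K:=F_v$ and $f:=[K:\Qp]$, and let $\F$ be a large finite field of characteristic $p$. Given $\overline r:\Gal(\overline F/F)\to\GL_2(\F)$ and a tame level $V^v$, the Shimura curves attached to $D$ yield an admissible smooth representation of $\GL_2(K)$,
\begin{equation}\label{eq:pi}
\pi:=\varinjlim_{V_v}\Hom_{\Gal(\overline F/F)}\big(\overline r,H^1_{\text{\'et}}(X_{V^vV_v}\times_F\overline F,\F)\big),
\end{equation}
which we suppose nonzero. We keep the global setting of \cite[\S1.1]{BHHMS5}. Thus $\overline r$ is absolutely irreducible over $F(\mu_p)$, and its framed deformation ring is formally smooth at each place not above $p$ where $D$ or $\overline r$ ramifies. We assume that $f\ge2$ and that $\brho:=\overline r^\vee|_{\Gal(\overline K/K)}$ is nonsplit reducible. One calls $\brho$ \emph{$n$-generic} if its restriction to inertia is a twist of
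\[\begin{pmatrix}\omega_f^{\sum_j(r_j+1)p^j}&*\\0&1\end{pmatrix}\qquad\text{with }n\le r_j\le p-3-n\text{ for all }j.\]

Let $K_0:=\GL_2(\cO_K)$, $K_1:=1+p\mathrm M_2(\cO_K)$ and $Z_1:=1+p\cO_K$, and let $\m_{K_1}$ be the maximal ideal of $\F[\![K_1/Z_1]\!]$. If $\brho$ is $12$-generic, then $\pi^{K_1}\cong D_0(\brho)^{\oplus r}$ for some $r\ge1$ \cite{Wa}, where $D_0(\brho)$ is the representation of \cite[\S13]{BP}. It has a filtration $D_0(\brho)_{\le i}$ whose graded pieces $D_0(\brho)_i$ embed in the summands of $D_0(\brho^\rss)=\bigoplus_{i=0}^fD_0(\brho^\rss)_i$. For $0\le a\le b\le f$ put
\[D_{a,b}:=D_0(\brho^\rss)_a\oplus_{D_0(\brho)_a}\big(D_0(\brho)_{\le b}/D_0(\brho)_{\le a-1}\big).\]
The main theorem of Breuil, Herzig, Hu, Morra and Schraen \cite[Thm.~1.1.1]{BHHMS5} says that $\pi'^{K_1}$ is one of the $D_{a,b}$ for each nonzero subquotient $\pi'$ of $\pi$, provided that $r=1$ and that $\brho$ is $\max\{12,2f+7\}$-generic. For $r>1$, Bertoletti \cite{Ber} determined the $K_1$-invariants of the \emph{subrepresentations} of $\pi$ when
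\begin{equation}\label{eq:ber}
\max\{12,2f+1\}<r_j<p-\max\{15,2f+4\}\quad\text{for all }j,
\end{equation}
leaving open the case of subquotients. Both results require $p>4f$.

We remove the assumption on $r$ and the dependence on $f$. Let $\Sigma:=W(\brho^\rss)$ be the set of Serre weights of $\brho^\rss$, and let $\cW(\pi')$ be the largest $K_0$-subrepresentation of $\pi'^{K_1}$ with all its constituents in $\Sigma$. Suppose that $W$ is a representation of $K_0/K_1$ with constituents in $\Sigma$, and that $n\in\{1,2\}$. Inside an injective envelope of $W$ over $\F[\![K_0/Z_1]\!]/\m_{K_1}^n$, let $\cD^n(W)$ be the largest submodule containing $W$ such that $\cD^n(W)/W$ has no constituent in $\Sigma$.

\begin{thm}[Theorem~\ref{thm:K1}]\label{thm:A}
Assume that $\brho$ is $12$-generic. Let $\pi_1\subset\pi_1'$ be subrepresentations of $\pi$ and let $\pi':=\pi_1'/\pi_1$. Then $\cW(\pi')=\cW(\pi_1')/\cW(\pi_1)$, and
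\[\pi'^{K_1}\cong\cD^1(\cW(\pi')),\qquad\pi'[\m_{K_1}^2]\cong\cD^2(\cW(\pi')).\]
\end{thm}

Here $r$ is arbitrary, and $p=29$ is allowed for every $f$. For nonsplit $\brho$, the module $\pi'[\m_{K_1}^2]$ is computed in \cite{BHHMS5} only when $\pi'$ is a subrepresentation.

The answer becomes explicit under the following condition:
\begin{itemize}
\item[$(\Delta)$] the diagram of $\pi$, in the sense of \cite{BP}, is a direct sum of $r$ copies of one diagram with underlying representation $D_0(\brho)$.
\end{itemize}
It is empty if $r=1$. It holds for all $r$ under \eqref{eq:ber}, by \cite{Ber}.

\begin{thm}[Corollary~\ref{cor:explicit}]\label{thm:B}
Assume that $\brho$ is $12$-generic and that $(\Delta)$ holds. The pair $(\pi_1,\pi_1')$ determines a family of at most $r$ intervals $[a_s,b_s]\subset[0,f]$ such that $\pi'^{K_1}\cong\bigoplus_sD_{a_s,b_s}$.
\end{thm}

Next we determine the terms of the minimal injective resolution of $\pi'|_{K_0/Z_1}$. Write $\Sigma=\{\sigma_J:J\subset\{0,\dots,f-1\}\}$ and $W(\brho)=\{\sigma_J:J\subset\Jr\}$ as usual. Binomial coefficients are zero outside their natural range. For $L\in\Z$ let $\kappa_0^{a,b}(L)$ be $1$ if $a\le L\le b$ and $0$ otherwise, and put
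\[\kappa_d^{a,b}(L):=\binom{d-1}{L-a}t^{L-a}+\binom{d-1}{L-b-1}t^{L-b}\qquad(d\ge1).\]

\begin{thm}[Proposition~\ref{prop:support}, Theorem~\ref{thm:ext}]\label{thm:C}
Assume that $\brho$ is $12$-generic. If $\tau\notin\Sigma$ is a Serre weight, then $\Ext^n_{K_0/Z_1}(\tau,\pi')=0$ for all $n$. If moreover $(\Delta)$ holds, then $\sum_n\dim\Ext^n_{K_0/Z_1}(\sigma_J,\pi')\,t^n$ equals
\[(1+t)^f\sum_s\sum_{i,j\ge0}\binom{f-|J|}{i}\binom{|J\cap\Jr|}{j}\,t^{i+j}\,\kappa^{a_s,b_s}_{|J\setminus\Jr|}(|J|+i-j).\]
\end{thm}

Theorem~\ref{thm:ext} also gives the cohomology of $\pi'$ under the pro-$p$ Iwahori subgroup $I_1$ (modulo $Z_1$). For $r=1$, its degree $0$ part and that of Theorem~\ref{thm:C} make up \cite[Thm.~1.1.2]{BHHMS5}. Let $\m$ be the maximal ideal of $\F[\![I_1/Z_1]\!]$. The following is \cite[Thm.~1.1.4]{BHHMS5} with $\max\{12,4f+1\}$ replaced by $12$. The modules $N_\lambda^{a,b}$ are defined in \S\ref{sec:char}.

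\begin{thm}[Theorem~\ref{thm:gr}]\label{thm:D}
Assume that $\brho$ is $12$-generic and that $r=1$. If $\pi'\ne0$ has interval $[a,b]$, then $\gr_\m(\pi'^\vee)\cong\bigoplus_{\lambda\in\sP}N_\lambda^{a,b}$, each summand being shifted so as to be generated in degree $0$.
\end{thm}

Finally, we obtain a formula that Bertoletti predicts after \cite[Thm.~1.1.3]{Ber}.

\begin{cor}\label{cor:E}
Assume \eqref{eq:ber}. For every subquotient $\pi'$ of $\pi$, the $(\varphi,\Gamma)$-module $D_\xi^\vee(\pi')$ of \cite{BHHMS2} has dimension $\sum_{\tau\in\Sigma}[\pi'^{K_1}:\tau]$.
\end{cor}

\begin{rem}
One would like these results for all $\brho$ that are generic in the sense of \cite{BP}, and we do not achieve this. Our arguments are local and need $\brho$ to be $6$-generic. The constant $12$ comes from the global results recalled in \S\ref{sec:global}. We do not prove $(\Delta)$, nor an analogue of Theorem~\ref{thm:D} for $r>1$. On the other hand, we use neither the self-duality of $\pi$ nor assumption (v) of \cite[\S3.1]{BHHMS5}.
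\end{rem}

\subsection{Sketch of the proofs}

The parameter $f$ enters the genericity conditions of \cite{BHHMS4,BHHMS5,Ber} in two ways. The first is through $(\varphi,\Gamma)$-modules, which are used to prove that the duals of subrepresentations are Cohen--Macaulay. We show instead that these duals are free over the Iwasawa algebra of a ramified torus (Theorem~\ref{thm:free}). Ramified tori were used by Zhao \cite{Zh} to compute the Gelfand--Kirillov dimension of representations satisfying a Casimir annihilation condition. Ranks over the Iwasawa algebra of a torus were used by Dotto, Le, Le Hung and Morra \cite{DLLM} to prove finite length. Proposition~\ref{prop:faithful} should be viewed as a form of Zhao's theorem, and we prove it by the method of Ardakov, Wei and Zhang \cite{AWZ}. It shows that the obstruction to freeness is finite-dimensional, hence an extension of characters of $\GL_2(K)$. Genericity then rules this obstruction out.

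The second way is through the multiplicity freeness of $\pi[\m^n]$ for $n$ of size $f$, which fails when $f$ is large compared with $p$. We replace it by Lemma~\ref{lem:gap}: a relevant character may occur several times in $\gr_\m(\pi^\vee)$, but its first occurrence is the expected one and is followed by a gap.

Together these give $\gr_\m(\pi_1^\vee)$ for any subrepresentation $\pi_1$, and then the vanishing of the Iwahori cohomology of $\pi'$ outside an explicit set of characters. Proposition~\ref{prop:vanish}, which is special to $f\ge2$, converts this into the vanishing statement of Theorem~\ref{thm:C}. It follows that maps to $\pi'$ extend across constituents outside $\Sigma$. A minimal counterexample to Theorem~\ref{thm:A} therefore comes from a small representation of the Iwahori subgroup, and we show that such a representation lifts to $\pi^{K_1}$. This last step builds on constructions of Hu and Wang \cite{HW}, as does the argument of \cite{BHHMS5}.

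\subsection{Notation and preliminaries}\label{sec:notation}

From now on $f\ge2$, and $\brho$ is nonsplit reducible and $6$-generic. Indices $j$ lie in $\Z/f\Z$, and $\mathbf 1_j\in\Z^f$ is the $j$-th unit vector. Let $q:=p^f$, and let $\iota_j:\F_q\to\F$ be the embeddings, with $\iota_{j+1}=\iota_j^p$. Let $I$ be the upper Iwahori subgroup, $H\cong I/I_1$ the diagonal torus of $\Gamma:=K_0/K_1$, and $\alpha_j(\mathrm{diag}(a,d)):=\iota_j(a/d)$. Put $\Pi:=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$, $\tG:=\F[\![K_0/Z_1]\!]/\m_{K_1}^2$ and $\Ind:=\Ind_I^{K_0}$. The groups $\Ext_I$ and $\Ext_{K_0}$ are taken modulo $Z_1$. For a Serre weight $\sigma$ we write $\chi_\sigma:=\sigma^{I_1}$. The constituents of a multiplicity free representation are ordered as follows: $\theta\le\theta'$ if $\theta$ occurs in the subrepresentation with cosocle $\theta'$.

Let $\Lambda:=\F[\![I_1/Z_1]\!]$ and $U:=\gr_\m\Lambda$, graded in \emph{nonnegative} degrees. By \cite[\S5.3]{BHHMS1}, $U$ is the enveloping algebra of the Lie algebra with basis $y_j,z_j$ (degree $1$) and $h_j$ (degree $2$), whose only nonzero brackets are $[y_j,z_j]=h_j$. We normalize so that $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)-1$ and $\left(\begin{smallmatrix}1&0\\pa&1\end{smallmatrix}\right)-1$ have symbols $\sum_j\iota_j(a)y_j$ and $\sum_j\iota_j(a)z_j$. Then $H$ acts on $y_j$ by $\alpha_j$ and on $z_j$ by $\alpha_j^{-1}$.

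Put $R:=U/(h_j)=\F[y_j,z_j]$. The group algebra of the Frattini quotient $\F_q\times\F_q$ of $I_1/Z_1$ is $H$-equivariantly isomorphic to $R/(y_j^p,z_j^p)$. We thus regard $H$-equivariant modules over this ring as representations of $I$. The group $K_1$ acts trivially on those killed by the $z_j$.

If $M=\pi'^\vee$ has an $H$-stable good filtration, there is an $H$-equivariant spectral sequence
\begin{equation}\label{eq:ss}
\Tor_i^U(\F,\gr M)\Longrightarrow\Tor_i^\Lambda(\F,M),
\end{equation}
whose differentials lower $i$ by one and raise the degree \cite[Ch.~III]{LvO}. The $\chi^{-1}$-part of its abutment is dual to $\Ext^i_I(\chi,\pi')$.

\section{Preliminaries}
\subsection{Characters of $H$}\label{sec:char}

The set $\sP^\rss$ of \cite[\S1.4]{BHHMS5} consists of the tuples $\lambda=(\lambda_j)_j$, with entries in the first row of the following table, such that $\omega_j\equiv\ve_{j-1}\pmod2$ for all $j$.
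\[\begin{array}{c|cccccc}
\lambda_j&x_j&x_j+1&x_j+2&p-1-x_j&p-2-x_j&p-3-x_j\\\hline
\ve_j&0&0&0&1&1&1\\
\omega_j&0&1&2&-1&0&1\\
e_j&0&-1&-1&r_j&r_j+1&r_j+1\\
t_j^\rss&z_j&y_jz_j&y_j&y_j&y_jz_j&z_j
\end{array}\]
We call $j$ a \emph{middle} index of $\lambda$ if $t_j^\rss=y_jz_j$. Put $J_\lambda:=\{j:\omega_j\ge1\}$ and $\ell(\lambda):=|J_\lambda|$. The subset $\sD^\rss$ is defined by $\omega\in\{0,1\}^f$. The subset $\sP$ is defined by requiring $j\in\Jr$ whenever $\lambda_j\in\{x_j+2,p-3-x_j\}$; note that $|\Jr|<f$. For $\lambda\in\sP$ put $t_j:=t_j^\rss$ if $j\in\Jr$, and $t_j:=y_jz_j$ otherwise.

Let $\chi_0:=\chi_{\sigma_\emptyset}$ and $\langle n\rangle:=\chi_0\prod_j\alpha_j^{-n_j}$ for $n\in\Z^f$. The character attached to $\lambda$ is $\chi_\lambda=\langle e(\lambda)\rangle$, and we often identify $\lambda$ with it. Its conjugate by $\Pi$ is $\chi_{\lambda^s}$, where $\lambda_j^s:=p-1-\lambda_j$. We have
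\begin{equation}\label{eq:lattice}
\langle n\rangle=\langle n'\rangle\iff n'_j-n_j=pm_j-m_{j-1}\text{ for some }m\in\Z^f\text{ and all }j.
\end{equation}
Here $\max_j|n_j'-n_j|\ge(p-1)\max_j|m_j|$, so $n=n'$ if all $|n_j'-n_j|\le r_j+6$. Put
\[\Xi:=\{\langle n\rangle:n_j\in[-2,1]\cup[r_j-1,r_j+2]\text{ for all }j\}.\]

A \emph{position} is a pair $(\lambda,k)\in\sP\times\Z^f$ such that $k_j\ge0$ if $t_j=z_j$, and $k_j\le0$ if $t_j=y_j$. It is \emph{reduced} if all $|k_j|\le1$. Positions index the monomial basis $w_\lambda^k=\prod_{k_j>0}y_j^{k_j}\prod_{k_j<0}z_j^{-k_j}$ of
\[N:=\bigoplus_{\lambda\in\sP}N_\lambda,\qquad N_\lambda:=\chi_\lambda^{-1}\otimes R/(t_0,\dots,t_{f-1}).\]
The vector $w_\lambda^k$ has degree $|k|:=\sum_j|k_j|$ and character $\chi_{\lambda,k}^{-1}$, where $\chi_{\lambda,k}:=\langle e(\lambda)+k\rangle$.

Define $\mu(\lambda,k)\in\sP^\rss$ from $\lambda$ by replacing $x_j$ with $x_j+2$ if $k_j<0$, and $p-1-x_j$ with $p-3-x_j$ if $k_j>0$. Only indices $j\notin\Jr$ are affected. Put $J(\lambda,k):=J_{\mu(\lambda,k)}$. Given $\mu\in\sP^\rss$, the \emph{position of $\mu$} is the one of least degree with $\mu(\lambda,k)=\mu$. It is reduced, it has $\chi_{\lambda,k}=\chi_\mu$, and its degree is
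\[d(\mu):=|\{j\notin\Jr:\mu_j\in\{x_j+2,p-3-x_j\}\}|=\ell(\mu)-\ell(\lambda).\]
Moreover $k\ge0$ if $\mu\in\sD^\rss$.

The monomials with $a\le|J(\lambda,k)|\le b$ span a subquotient $N_\lambda^{a,b}$ of $N_\lambda$, generated in degree $\max\{a-\ell(\lambda),0\}$. It is $\chi_\lambda^{-1}\otimes\mathfrak a_1^{a-1}(\lambda)/\mathfrak a_1^b(\lambda)$ in the notation of \cite{BHHMS5}. Sorting monomials by $\mu(\lambda,k)$ gives, as in \cite[Prop.~6.1.10]{BHHMS5},
\begin{equation}\label{eq:layer}
\bigoplus_\lambda N_\lambda^{a,a}=\bigoplus_{\ell(\mu)=a}L_\mu,\qquad L_\mu:=\chi_\mu^{-1}\otimes R/(t_0^\rss(\mu),\dots,t_{f-1}^\rss(\mu)),
\end{equation}
with $L_\mu$ generated in degree $d(\mu)$.

\begin{lem}\label{lem:gap}
\begin{enumerate}
\item Distinct positions with all $|k_j|\le2$ have distinct characters.
\item Let $(\lambda,k)\ne(\lambda',k')$ be positions with the same character. If $(\lambda,k)$ is reduced, then $|k'|\ge|k|+3$. If it is the position of an element of $\sP^\rss$, then also $|k'|+\ell(\lambda')\ge|k|+\ell(\lambda)+3$.
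\end{enumerate}
\end{lem}

\begin{proof}
We use primes for the data of $\lambda'$. We first show:
\begin{itemize}
\item[$(*)$] if $\ve_{j-1}=\ve'_{j-1}$, $\ve_j=\ve'_j$ and $e_j+k_j=e'_j+k'_j$, then $\lambda_j=\lambda'_j$ and $k_j=k'_j$.
\end{itemize}
Otherwise $\{\lambda_j,\lambda_j'\}$ is $\{x_j,x_j+2\}$ or $\{p-1-x_j,p-3-x_j\}$, so $j\in\Jr$. The sign conditions on $k_j$ and $k_j'$ then prevent the equality $e_j+k_j=e'_j+k'_j$.

(i) The entries of $e+k$ lie in $[-3,2]$ or in $[r_j-2,r_j+3]$, according to $\ve_j$. By \eqref{eq:lattice} the character determines $e+k$, hence $\ve$, and $(*)$ applies.

(ii) Write $k'_j=k_j+e_j-e'_j+pm_j-m_{j-1}$. Call $j$ \emph{far} if $m_j\ne0$ or $\ve_j\ne\ve_j'$. By $(*)$ a far index exists. For the first inequality put $g_j:=|k_j|$. For the second, add $1$ to this when $j\in J_\lambda$. Define $g_j'$ likewise. In both cases $g_j\le1$.

If $j$ is far, then $|e_j-e_j'+pm_j|\ge6+|m_j|$ by genericity, so $g_j'-g_j\ge4+|m_j|-|m_{j-1}|$. If $j-1$ is far and $j$ is not, then $g'_j-g_j\ge-1$. In all other cases $g_j'=g_j$ by $(*)$. The terms $|m_j|-|m_{j-1}|$ over far $j$ have nonnegative sum. Hence $\sum_j(g_j'-g_j)$ is at least three times the number of far indices.
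\end{proof}

\subsection{Some $K_0$-representations}\label{sec:reps}

For $\omega\in\{-3,\dots,4\}^f$ let $\ve_j\in\{0,1\}$ be the parity of $\omega_{j+1}$, and let $\eta_j:=(-1)^{\ve_j}$. Put $s_j:=r_j+\omega_j$ if $\ve_j=0$, and $s_j:=p-2-r_j-\omega_j$ if $\ve_j=1$. Let $\sigma_\omega$ be the twist of $(s_0,\dots,s_{f-1})$ with
\begin{equation}\label{eq:e}
\chi_{\sigma_\omega}=\langle e\rangle,\qquad 2e_j=r_j-s_j+p\ve_j-\ve_{j-1}.
\end{equation}
This agrees with the table. We identify $\omega$ with $\sigma_\omega$ and write $\chi_\omega$ for its character. Thus $\chi_\omega\alpha_j=\chi_{\omega+2\eta_j\mathbf 1_j}$. These are the coordinates of the extension graph of \cite[\S2]{LMS}. In them, the standard facts that we need read as follows.

\begin{itemize}
\item[(G1)] The $\sigma_\omega$ are pairwise distinct, and $\Ext^1_{K_0}(\sigma_\omega,\sigma_{\omega'})=0$ unless $\omega-\omega'=\pm\mathbf 1_j$ for some $j$. For $\omega\in\{-1,\dots,2\}^f$ we have $\JH(\Proj_\Gamma\sigma_\omega)=\omega+\{-1,0,1\}^f$ \cite[Lemma~3.2, Cor.~5.6]{BP}.
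\item[(G2)] $\Ind\chi_\omega$ is multiplicity free. Its constituents form the \emph{cube} $\prod_j\{\omega_j-\eta_j<\omega_j\}$, with the product order \cite[Thm.~2.4]{BP}.
\item[(G3)] Let $E$ be a nonsplit extension of $\chi'=\chi\alpha_j^{\pm1}$ by $\chi$. If $\theta\in\JH(\Ind\chi)$ and $\theta'\in\JH(\Ind\chi')$ are adjacent, then $\theta<\theta'$ in $\Ind E$ \cite[Lemmas~3.7, 3.8]{HW}.
\item[(G4)] $\Sigma=\{0,1\}^f$, and $\sigma_J$ is the indicator function of $J$. A character $\chi$ lies in $\sP^\rss$ (resp.\ $\sP$) if and only if $\JH(\Ind\chi)$ meets $\Sigma$ (resp.\ $W(\brho)$) \cite[Prop.~4.2]{Br}.
\item[(G5)] $D_0(\brho)$ is multiplicity free, with socle $\bigoplus_{\sigma\in W(\brho)}\sigma$ and constituents
\[\textstyle\prod_{j\in\Jr}\{-1,0,1,2\}\times\prod_{j\notin\Jr}\{-1,0,1\}.\]
Its subrepresentation $D_\theta$ with cosocle $\theta$ consists of the weights lying, in each coordinate, between $\theta$ and the nearest element of $W(\brho)$ \cite[Cor.~4.11, \S13]{BP}. The same holds for $\brho^\rss$, with all $j$ in $J_{\brho^\rss}$.
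\item[(G6)] $\Ext^1_{K_0}(\theta,D_0(\brho))=0$ for $\theta\in\JH(D_0(\brho))\setminus W(\brho)$ \cite[Lemma~3.2.1]{BHHMS5}.
\end{itemize}

Put $J(\theta):=\{j:\theta_j\ge1\}$. Then $D_0(\brho)_{\le i}$ consists of the $\theta$ with $|J(\theta)|\le i$, and $D_0(\brho^\rss)_i$ of the $\theta$ with $|J(\theta)|=i$. By (G5) the weights of $\Sigma$ form a subrepresentation $\cW$ of $D_0(\brho)$. We let $\cW_{a,b}$ be its subquotient consisting of the $\sigma_J$ with $a\le|J|\le b$.

A \emph{box} is a multiplicity free $I$-representation with constituents $\chi\prod_{j\in A'}\alpha_j^{c_j}$ for $A'\subset A$, where $A$ and the signs $c_j$ are fixed, and with the following property: the constituents indexed by $A'$ and $A'\sqcup\{j\}$ always form a nonsplit subquotient, with the former as socle.

\begin{lem}\label{lem:box}
Let $Q$ be a box such that the weights of $\Ind Q$ lie in $\{-3,\dots,4\}^f$. Then $\Ind Q$ is multiplicity free, and $\JH(\Ind Q)$ is a product of oriented paths, with the product order. For $j\notin A$ the path is the edge of \textup{(G2)}. For $j\in A$ it consists of two such edges, joined by an edge pointing away from the one that belongs to $\chi$.
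\end{lem}

\begin{proof}
The cubes are disjoint. By (G1) every covering relation joins adjacent weights. By (G2) and (G3) all adjacent weights are comparable, in the stated direction.
\end{proof}

\begin{lem}\label{lem:Q}
Let $\sigma\in\Sigma$ and $P:=\Proj_{\tG}\sigma$. There exist an $I$-representation $Q$, with cosocle $\chi_\sigma$ and constituents in $\Xi$, and a map $\phi:P\to\Ind Q$ such that:
\begin{enumerate}
\item $\coker\phi$ has no constituent in $\Sigma$;
\item if $E$ has irreducible socle $\tau\in\Sigma$ and $[\rad E:\tau]\le1$, then every surjection $P\to E$ factors through $\im\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\chi:=\chi_\sigma=\chi_\mu$ with $\mu\in\sD^\rss$. Let $\Theta$ be the quotient of $P/\rad^3P$ by its largest submodule not containing $\sigma$. We use three results of \cite{HW}, recalled in \cite[\S\S2.2, 2.3, 3.2]{BHHMS5}.
\begin{itemize}
\item[(a)] There is at most one $\tG$-module with socle $\tau$ and cosocle $\sigma$ that contains $\tau$ once (Thm.~2.23).
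\item[(b)] A $\tG$-module with socle and cosocle $\sigma$ that contains $\sigma$ twice has Loewy length $3$ (Cor.~2.32).
\item[(c)] There is an $I$-representation $Q_2=\overline W_{\chi,3}$, killed by $\m_{K_1}^2$, with radical layers $\chi$, $\bigoplus_j(\chi\alpha_j\oplus\chi\alpha_j^{-1})$ and $\chi^{\oplus2f}$. There is a map $\phi_2:P\to\Ind Q_2$ whose image surjects onto $\Theta$ and whose cokernel has no constituent in $\Sigma$ (Cor.~3.3, Props.~3.10, 3.12, and Cor.~4.14 applied to $\brho^\rss$).
\end{itemize}
Let $A$ be the set of indices that are not middle for $\mu$, and let $Q_1:=\chi\otimes\F[y_j:j\in A]/(y_j^2)$. This is a box with cosocle $\chi$ and constituents in $\sP^\rss$. By Lemma~\ref{lem:box}, every element of $\Sigma$ occurs in $\Ind Q_1$ and is $\le\sigma$ there.

Let $Q$ be the image of the projective cover of $\chi$ in $Q_1\oplus Q_2$, and lift $\phi_2$ to $\phi:P\to\Ind Q$. The composite $P\to\Ind\chi$ is nonzero by (c). So the image $Y_1$ of $P$ in $\Ind Q_1$ contains all of $\Sigma$.

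(i) The kernel $Q'$ of $Q\to Q_2$ lies in $\m^2Q$, hence embeds in $\m^2Q_1$. Let $\tau\in\Sigma$. If $\tau\notin\JH(\Ind Q')$, then $[\coker\phi:\tau]=[\coker\phi_2:\tau]=0$. If $\tau\in\JH(\Ind Q')$, then $\tau$ differs from $\sigma$ at two or more indices of $A$, so it does not occur in $\Ind Q_2$. It thus occurs once in $\Ind Q$, and it occurs in $Y_1$.

(ii) If $[E:\tau]=1$, then $E$ is a quotient of $Y_1$ by (a), and $\Hom(P,E)$ has dimension one. Otherwise $\tau=\sigma$ and $[E:\sigma]=2$. By (b) the surjection $P\to E$ then factors through $\Theta$. All surjections $P\to\Theta$ have the same kernel, so we conclude by (c).
\end{proof}

\begin{lem}\label{lem:amalgam}
We have $\cD^1(\cW_{a,b})\cong D_{a,b}$.
\end{lem}

\begin{proof}
The representation $D_{a,b}$ is multiplicity free and contains $\cW_{a,b}$, which accounts for all its constituents in $\Sigma$. Its socle lies in $\Sigma$ by (G5). So it embeds in $\cD:=\cD^1(\cW_{a,b})$.

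Take a composition series $(W_i)$ of $\cW_{a,b}$. Let $\cD_i$ be the largest subrepresentation of $\cD$ whose constituents in $\Sigma$ are those of $W_i$. Then $\cD_i/\cD_{i-1}$ has socle $W_i/W_{i-1}=\sigma_J$ and no other constituent in $\Sigma$. It therefore embeds in the summand of $D_0(\brho^\rss)$ with socle $\sigma_J$. Hence $\cD$ is multiplicity free, and each of its constituents $\theta$ satisfies $a\le|J(\theta)|\le b$ and $\sigma_{J(\theta)}\le\theta$.

Suppose that $|J(\theta)|>a$ and that $\theta_j=2$ for some $j\notin\Jr$. Then $\sigma_{J(\theta)\setminus\{j\}}\le\theta$ in $\cD$, which contradicts the description of $\JH(\Proj_\Gamma\theta)$ in (G1). So $\JH(\cD)\subset\JH(D_{a,b})$.
\end{proof}

\subsection{A vanishing criterion}

\begin{prop}\label{prop:vanish}
Let $X$ be a smooth representation of $K_0/Z_1$ with $\Ext^*_I(\chi,X)=0$ for all characters $\chi\notin\sP^\rss$. Then $\Ext^*_{K_0}(\tau,X)=0$ for all Serre weights $\tau\notin\Sigma$.
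\end{prop}

\begin{proof}
\textbf{Step 1.} Call $\theta=\sigma_\omega$ \emph{small} if, for some $j$, either $\ve_j=0$ and $s_j<r_j$, or $\ve_j=1$ and $s_j<p-3-r_j$. We show that $\Ext^*_{K_0}(\theta,X)=0$ for small $\theta$. As $[K_0:I]$ is prime to $p$, this group is a summand of $\Ext^*_I(\theta,X)$. So it suffices to show that no constituent of $\theta|_I$ lies in $\sP^\rss$.

Suppose that $\chi_\theta\prod_j\alpha_j^{-k_j}=\chi_\nu$ with $0\le k_j\le s_j$ and $\nu\in\sP^\rss$. Put $b_j:=s_j-2k_j$, and write $\nu_j$ for $\nu_j(r_j)\in[6,p-7]$. By \eqref{eq:lattice} and \eqref{eq:e},
\[b_j-\nu_j=pm_j-m_{j-1},\qquad m_j\equiv\ve_j(\theta)-\ve_j(\nu)\pmod2.\]
Since $-2(p-1)<b_j-\nu_j<p-1$, we get $|m_j|\le1$, and then $m_j\in\{0,-1\}$, for all $j$. If $\ve_j(\theta)=\ve_j(\nu)$, then $m_j=0$ and $s_j\ge b_j\ge\nu_j$. Otherwise $m_j=-1$ and $s_j\ge-b_j\ge p-1-\nu_j$. By the table, $\theta$ is not small.

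\textbf{Step 2.} We prove that $\Ext^i_{K_0}(\tau,X)=0$ by induction on $i$. It suffices to find a representation $Y$ that surjects onto $\tau$, has no constituent in $\Sigma$, and satisfies $\Ext^*_{K_0}(Y,X)=0$. If $\chi_\tau\notin\sP^\rss$, take $Y=\Ind\chi_\tau$ and use (G4).

Otherwise $\tau=\sigma_\omega$, and there is a $j$ with $(\omega_j,\ve_j)=(2,0)$ or $(-1,1)$. Put $\omega':=\omega+\eta_{j+1}\mathbf 1_{j+1}$. As $f\ge2$, passing from $\omega$ to $\omega'$ changes $\ve_j$ but neither $\ve_{j+1}$ nor $\omega_j$. So the cube of $\chi_{\omega'}$ contains $\tau$, and its $j$-th edge is $\{2,3\}$ or $\{-1,-2\}$. It therefore misses $\Sigma$, whence $\chi_{\omega'}\notin\sP^\rss$ and $\Ext^*_{K_0}(\Ind\chi_{\omega'},X)=0$.

Let $Y\subset\Ind\chi_{\omega'}$ have cosocle $\tau$. The constituents of $(\Ind\chi_{\omega'})/Y$ have $(j+1)$-st coordinate $\omega'_{j+1}$. They thus satisfy $\ve_j=1$ and $s_j\le p-4-r_j$ in the first case, and $\ve_j=0$ and $s_j\le r_j-1$ in the second. They are small, so $\Ext^*_{K_0}(Y,X)=0$ by Step 1.
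\end{proof}

\section{Restriction to a ramified torus}

Let $T:=\{\exp(a\Pi):a\in\cO_K\}$, a subgroup of $I_1/Z_1$ isomorphic to $\cO_K$. Let $S:=\F[\![T]\!]$, with maximal ideal $\m_S$. Put $\xi_j:=y_j+z_j$. Then $S$ is a power series ring in the elements
\[X_j:=-\sum_{a\in\F_q^\times}\iota_j(a)^{-1}\exp([a]\Pi),\]
whose symbols are the $\xi_j$. The ring $\Lambda$ is flat over $S$, and $U$ is free over $\F[\xi]:=\F[\xi_0,\dots,\xi_{f-1}]$.

The group $T$ maps to the diagonal of the Frattini quotient. So the image of $X_j$ in $R/(y_i^p,z_i^p)$ only involves monomials $y^az^b$ with $\sum_i(a_i+b_i)p^i\equiv p^j\pmod{q-1}$. Hence
\begin{equation}\label{eq:X}
X_j\text{ has image }\xi_j\text{ in }R/(y_i^2,z_i^2:i\in\Z/f\Z).
\end{equation}
If $\gr M$ is finite over $\F[\xi]$, then $M$ is finite over $S$, with
\[\rk_SM=\rk_{\F[\xi]}\gr M\qquad\text{and}\qquad\dim M/\m_SM\le\dim\gr M/(\xi)\gr M.\]

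\subsection{Faithfulness}

\begin{prop}\label{prop:faithful}
Let $M$ be an infinite-dimensional $\Lambda$-module with a good filtration, such that the central elements $h_j$ and $y_j^pz_j^p$ kill $\gr M$. Then $S$ acts faithfully on $M$.
\end{prop}

\begin{proof}
For some $j_0$, the central element $w:=y_{j_0}^p-z_{j_0}^p$ is not nilpotent on $\gr M$. Indeed, otherwise all $y_j$ and $z_j$ would be nilpotent and $M$ would be finite-dimensional. Microlocalization \cite[Ch.~IV]{LvO} gives a filtered map from $M$ to a separated filtered $\Lambda$-module, which induces $\gr M\to(\gr M)[1/w]$. Its image $M^\circ$ is nonzero, and $w$ acts injectively on $\gr M^\circ$ for the induced filtration. We show that $\mathfrak a:=\mathrm{Ann}_S(M^\circ)$ is zero.

Fix $k\ge0$ and put $S_k:=\F[\![T^{p^k}]\!]$. Choose an $\F_p$-basis $(a_i)$ of $\F_q$, and let $\gamma_i:=\exp(p^k[a_i]\Pi)$. Let $\partial_i$ be the continuous derivation of $S_k$ that multiplies $\prod_{i'}\gamma_{i'}^{n_{i'}}$ by $n_i$.

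Take $g:=\mathrm{diag}(1+p^{n-k}[b],1)$, with $n>k$ and $b\in\F_q$. Put $c(\gamma):=g\gamma g^{-1}\gamma^{-1}$, and let $\mathfrak A$ be the Iwahori order. Then
\[c(\exp(p^ka\Pi))\equiv1+p^na[b]\left(\begin{smallmatrix}0&1\\-p&0\end{smallmatrix}\right)\pmod{\Pi^{2n+2}\mathfrak A}.\]
By the Iwahori decomposition, the image of $1+\Pi^{2n+1}\mathfrak A$ in $\Lambda$ lies in $1+\m^{p^n}$, and that of $1+\Pi^{2n+2}\mathfrak A$ lies in $1+\m^{2p^n}$. Hence $\gamma\mapsto c(\gamma)-1$ is additive modulo $\m^{2p^n}$, and
\begin{equation}\label{eq:der}
gPg^{-1}-P\equiv\sum_i(c(\gamma_i)-1)\,\partial_iP\pmod{\m^{2p^n}}\qquad(P\in S_k).
\end{equation}
To see this, check it on group elements and extend by linearity and continuity. The class of $c(\gamma_i)-1$ in degree $p^n$ is $\sum_j\iota_j(a_ib)^{p^n}(y_j^{p^n}-z_j^{p^n})$.

Let $P\in\mathfrak a\cap S_k$ and $x\in M^\circ$. Suppose that the $(\partial_iP)x$ are not all zero. Let $d$ be the least of their degrees, and let $\zeta_i$ be their classes in $\gr^dM^\circ$. The left-hand side of \eqref{eq:der} kills $x$. So for all large $n$ and all $b$,
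\[\sum_j\iota_j(b)^{p^n}(y_j^{p^n}-z_j^{p^n})\sum_i\iota_j(a_i)^{p^n}\zeta_i=0.\]
The embeddings of $\F_q$ are linearly independent, so each summand of the sum over $j$ vanishes. Taking $j=j_0$ and cancelling $w^{p^{n-1}}$ gives $\sum_i\iota_{j_0+n}(a_i)\zeta_i=0$ for all large $n$. Hence all $\zeta_i$ vanish, a contradiction.

So $\mathfrak a\cap S_k$ is stable under the $\partial_i$. Their joint eigenspaces are the $\gamma S_{k+1}$ for $\gamma\in T^{p^k}$. Therefore $\mathfrak a\cap S_k$ is generated by $\mathfrak a\cap S_{k+1}$. The proper ideal $\mathfrak a$ is thus contained in $\m_{S_k}S$ for every $k$, and so it is zero.
\end{proof}

\subsection{A criterion for freeness}

Write $H^i_\m(M):=\varinjlim_n\Ext^i_\Lambda(\Lambda/\m^n,M)$.

\begin{lem}\label{lem:loc}
If $\gr_\m M$ is finite over $\F[\xi]$, the natural map $H^i_\m(M)\to H^i_{\m_S}(M)$ is an isomorphism for all $i$.
\end{lem}

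\begin{proof}
By flatness, $H^i_{\m_S}(M)=\varinjlim_n\Ext^i_\Lambda(\Lambda/\Lambda\m_S^n,M)$. So we must show that $\varinjlim_n\Ext^i_\Lambda(E_n,M)=0$, where $E_n:=\m^n/\Lambda\m_S^n$. For the filtration induced by $\Lambda$, the module $\gr E_n\subset U/U(\xi)^n$ lives in degrees $\ge n$. It is killed by powers of the central elements $\xi_j^p$. The \v Cech complex of these elements therefore gives a spectral sequence
\[\Ext_U^a\big(\gr E_n,H^b_{(\xi^p)}(\gr M)\big)\Longrightarrow\Ext_U^{a+b}(\gr E_n,\gr M).\]
As $\gr M$ is finite over $\F[\xi^p]$, its local cohomology vanishes in degrees $>C$ for some $C$. So the abutment vanishes in degrees $>C-n$.

Filter $\Ext^i_\Lambda(E_n,M)$ by means of a filtered free resolution of $E_n$. By completeness, its $d$-th filtration step is zero for $d>C-n$. The filtration is exhaustive and is respected by the transition maps. Hence every class dies in the limit.
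\end{proof}

\begin{thm}\label{thm:free}
Let $\pi'$ be an admissible smooth representation of $\GL_2(K)$ with a central character. Assume that $M:=\pi'^\vee$ has $\gr_\m M$ killed by all $h_j$ and $y_jz_j$. Suppose that $M$ has a finite-dimensional $I$-equivariant quotient $C$ such that:
\begin{enumerate}
\item $M/\m_SM\to C/\m_SC$ is an isomorphism;
\item no constituent of $C$ has the form $(\psi\circ\det)\prod_j\alpha_j^{k_j}$ with $k\in\{-1,0,1\}^f$.
\end{enumerate}
Then $M$ is finite free over $S$.
\end{thm}

\begin{proof}
The module $\gr_\m M$ is finite over $\F[\xi]$. Let $i<f$. By Lemma~\ref{lem:loc} and local duality over $S$, the dual of $H^i_\m(M)$ is $\Ext_S^{f-i}(M,S)$, a finite torsion $S$-module. By local duality over $\Lambda$ \cite[Thm.~5.6]{Ve}, this dual is also $\Ext^{3f-i}_\Lambda(M,\Lambda)$. The latter has a good filtration whose graded module is a subquotient of $\Ext_U^{3f-i}(\gr M,U)$, hence is killed by the $h_j$ and $y_j^pz_j^p$. By Proposition~\ref{prop:faithful}, $H^i_\m(M)$ is finite-dimensional.

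Now $H^i_\m(M)=\varinjlim_GH^i(G,M)$, where $G$ runs over the open subgroups of $I_1/Z_1$. By conjugation it is thus a smooth representation of $\GL_2(K)$, compatibly with the action of $I$ (compare \cite{Ko}). Being finite-dimensional, it is trivial on $\mathrm{SL}_2(K)$. So its $I$-constituents have the form $\psi\circ\det$.

Let $X:=R\Gamma_\m(M)$, in the derived category of $\F[\![I/Z_1]\!]$-modules. The characters of $H$ on $\Ext^*_\Lambda(\F,\F)$ are among the $\prod_j\alpha_j^{k_j}$ with $k\in\{-1,0,1\}^f$, as one sees on the Chevalley--Eilenberg complex of $U$. By (ii), all $\Ext$ groups from $\psi\circ\det$ to $C$ vanish. Hence the composite $\tau_{<f}X\to X\to M\to C$ is zero.

Restrict to $S$. Injective modules remain injective, so $X$ becomes $R\Gamma_{\m_S}(M)$ by Lemma~\ref{lem:loc}. The functor $\Ext^f_S(\F,-)$ therefore turns $X\to M$ into an isomorphism. It is $-\otimes_S\F$ on modules, so by (i) it does the same for $M\to C$. Thus the first map vanishes in the exact sequence
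\[\Ext^f_S(\F,\tau_{<f}X)\to\Ext^f_S(\F,M)\to\Hom_S(\F,H^f_{\m_S}(M)).\]
This says that $M\otimes_S\F\to M\otimes_SH^f_{\m_S}(S)$, induced by the inclusion of the socle, is injective. By Matlis duality, $\Hom_S(M,S)\to\Hom_S(M,\F)$ is surjective. So $M$ surjects onto a free module of rank $\dim M/\m_SM$, and is therefore free.
\end{proof}

\section{Abstract setting}
\subsection{Assumptions}

Until the end of \S\ref{sec:structure}, $\pi$ is a smooth representation of $\GL_2(K)$ with a central character, such that:
\begin{itemize}
\item[(A1)] $\pi^{K_1}\cong D_0(\brho)\otimes V$ for an $\F$-vector space $V$ of dimension $r\ge1$;
\item[(A2)] $[\pi[\m^3]:\chi_\lambda]=r$ for all $\lambda\in\sP$;
\item[(A3)] $\Ext^1_I(\chi,\pi)=0$ for all characters $\chi\notin\sP$.
\end{itemize}
In particular $\pi^{I_1}=\bigoplus_{\lambda\in\sP}\chi_\lambda\otimes V$. When $(\Delta)$ holds, we choose the isomorphism in (A1) so that $\Pi$ acts on $\pi^{I_1}$ through the first tensor factor.

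\subsection{Consequences of the assumptions}

Put $M:=\pi^\vee$, and regard
\[B:=\big(N/(y_j^3,z_j^3)N\big)\otimes V^\vee\qquad\text{and}\qquad\overline B:=B/(y_j^2,z_j^2)B\]
as representations of $I$. The socle of $B^\vee$ is $\pi^{I_1}$. Its other constituents lie outside $\sP$, by Lemma~\ref{lem:gap}(i). By (A3) the inclusion of the socle extends uniquely to an embedding $B^\vee\subset\pi$; compare \cite[\S2.4]{BHHMS4}. We denote by $\beta:M\to B$ the dual surjection.

Let $(u_{\lambda,k})$ be the basis dual to the monomials. For $v\ne0$ and $(\lambda,k)$ reduced, the $I$-span of $u_{\lambda,k}\otimes v$ is a box with socle $u_{\lambda,0}\otimes v$. It is fixed by $K_1$ if $k\ge0$. By uniqueness $B^\vee$ is stable under $\Pi$, and there are $g_\lambda\in\GL(V)$ with
\begin{equation}\label{eq:Pi}
\Pi(u_{\lambda,k}\otimes v)\in\F^\times u_{\lambda^s,-k}\otimes g_\lambda v.
\end{equation}
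Under $(\Delta)$ we may take $g_\lambda=1$.

For a subrepresentation $\pi_1$ and a reduced position, put $V(\lambda,k):=\{v:u_{\lambda,k}\otimes v\in\pi_1\}$. The first assertion below is due to \cite{BHHMS4} for $9$-generic $\brho$.

\begin{prop}\label{prop:grsub}
We have $\gr_\m M\cong N\otimes V^\vee$. For any subrepresentation $\pi_1$, the module $\pi_1^\vee$ is free over $S$, and $\gr_\m(\pi_1^\vee)$ is the quotient $\bigoplus_{(\lambda,k)}w_\lambda^k\otimes V(\lambda,\sgn k)^\vee$ of $N\otimes V^\vee$.
\end{prop}

\begin{proof}
Multiplying a generator of character $\chi_\lambda^{-1}$ by $t_j$ or $h_j$ gives a vector of degree $1$ or $2$ whose inverse character lies in $\sP$. This vector is zero in $\gr_\m M$ by (A2). So there is a surjection $N\otimes V^\vee\to\gr_\m M$, and its composite with $\gr\beta$ is the projection to $B$.

On $N$ we have $y_j^2=y_j\xi_j$ and $z_j^2=z_j\xi_j$. Using \eqref{eq:X}, we get
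\[\dim M/\m_SM\le\dim(N\otimes V^\vee)/(\xi)=\dim\overline B/(\xi)=\dim\overline B/\m_S\overline B.\]
Hence $M/\m_SM\cong\overline B/\m_S\overline B$.

Write $M_1:=\pi_1^\vee=M/M_2$. Let $\overline B_2$ be the image of $M_2$ in $\overline B$, and let $\overline B_1:=\overline B/\overline B_2$. Then $M_1/\m_SM_1\cong\overline B_1/\m_S\overline B_1$. If all $|k_j|\le2$, the restriction of $\chi_\lambda\prod_j\alpha_j^{-k_j}$ to $H\cap\mathrm{SL}_2$ has digits $\lambda_j(r_j)-2k_j\in[2,p-3]$, so it is nontrivial. Theorem~\ref{thm:free} thus applies with $C=\overline B_1$. We obtain that $M_1$ is free over $S$, and that
\begin{equation}\label{eq:rank}
\rk_{\F[\xi]}\gr_\m M_1=\dim\overline B_1/(\xi).
\end{equation}
Take $\pi_1=\pi$. Then $N\otimes V^\vee$ is generated over $\F[\xi]$ by as many elements as the rank of its quotient $\gr_\m M$. The two modules are therefore equal.

In general, $\overline B_2=\bigoplus w_\lambda^k\otimes V(\lambda,k)^\perp$, the sum being over reduced positions. Lift an element $w_\lambda^k\otimes v^*$ of $\overline B_2$ to an $H$-eigenvector $x\in M_2$. By Lemma~\ref{lem:gap}(ii), its character occurs in degrees $\le|k|$ of $N$ only at $(\lambda,k)$. So $x$ has symbol $w_\lambda^k\otimes v^*$. Hence $\gr M_2$ contains the submodule $N_2$ generated by these symbols, namely $\bigoplus w_\lambda^k\otimes V(\lambda,\sgn k)^\perp$.

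The quotient $(N\otimes V^\vee)/N_2$ surjects onto $\gr_\m M_1$, and it reduces to $\overline B_1/(\xi)$ modulo $(\xi)$. By \eqref{eq:rank} this surjection is an isomorphism.
\end{proof}

Now let $\pi':=\pi_1'/\pi_1$. We use primes for the data attached to $\pi_1'$. Give $M':=\pi'^\vee=M_2/M_2'$ the filtration induced by $M$. Its graded module is
\begin{equation}\label{eq:Nprime}
N'=N_2/N_2'=\bigoplus_{(\lambda,k)}w_\lambda^k\otimes\big(V'(\lambda,\sgn k)/V(\lambda,\sgn k)\big)^\vee.
\end{equation}
The eigenvectors $x$ in the proof above generate $M_2$. By Lemma~\ref{lem:gap}(i), $\beta$ sends each of them to its symbol. So $\beta(M_2)$ is the image of $N_2$ in $B$. Therefore $B':=\beta(M_2)/\beta(M_2')$ is the part of \eqref{eq:Nprime} with all $|k_j|\le2$, and the surjection $M'\to B'$ induces the projection $N'\to B'$.

\begin{lem}\label{lem:approx}
\begin{enumerate}
\item Every $I$-subrepresentation of $\pi'$ with constituents in $\Xi$ lies in $B'^\vee$.
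\item For $\chi\in\sP^\rss$, the $\chi^{-1}$-part of $\Tor_*^U(\F,\ker(N'\to B'))$ is zero. In particular, we have $\Ext^*_I(\chi,B'^\vee)\cong\Ext^*_I(\chi,\pi')$.
\end{enumerate}
\end{lem}

\begin{proof}
Filter the kernel by $\sum_j\min\{|k_j|,3\}$. The graded pieces are sums of modules $\chi_\lambda^{-1}\otimes\bigotimes_jE_j$. Each $E_j$ is either a line of weight $k_j\in[-2,2]$, or $y_j^3\F[y_j]$, or $z_j^3\F[z_j]$, and at least one $E_j$ is not a line.

Over $\F\langle y_j,z_j,h_j\rangle$, the $\Tor$ groups of such a line have weights in $[-3,3]$. Those of $y_j^3\F[y_j]$ have weights $2$ and $3$, with only $3$ in $\Tor_0$. The case of $z_j$ is symmetric. By the K\"unneth formula, every character in $\Tor_*$ of the kernel is $\langle e(\lambda)+k\rangle^{-1}$, with all $|k_j|\le3$ and some $|k_j|\ge2$. In $\Tor_0$, some $|k_j|$ equals $3$.

By the table and \eqref{eq:lattice}, $\langle e(\lambda)+k\rangle$ is not in $\sP^\rss$, and in the case of $\Tor_0$ it is not in $\Xi$. Now apply \eqref{eq:ss} to $\ker(M'\to B')$, which is the dual of $\pi'/B'^\vee$.
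\end{proof}

\section{On the structure of subquotients of $\pi$}\label{sec:structure}
\subsection{Subrepresentations}

Let $(\lambda,k)$ be reduced, and let $\sigma:=\sigma_{J_\lambda\cap\Jr}$. Write $c$ for the $j$-th coordinate of $\sigma$, and write $\eta:=\eta_j(\lambda)$. Define $C_j$ by
\[\begin{array}{c|ccc}
&k_j=0&k_j=1&k_j=-1\\\hline
c=\omega_j&\{c\}&\{c\}&\{c,c+\eta,c+2\eta\}\\
c=\omega_j-\eta&\{c,c+\eta\}&\{c-\eta,c,c+\eta\}&\{c,c+\eta,c+2\eta,c+3\eta\}
\end{array}\]
The second row applies exactly when $\lambda_j\in\{x_j+2,p-1-x_j\}$, or when $\lambda_j=x_j+1$ and $j\notin\Jr$.

\begin{lem}\label{lem:span}
For $v\ne0$, the $K_0$-span $X$ of $u_{\lambda,k}\otimes v$ is multiplicity free, with constituents $\prod_jC_j$. If $\theta$ occurs in both $X$ and $D_0(\brho)$, the subrepresentation of $X$ with cosocle $\theta$ is $D_\theta\otimes v$. The constituents of $X$ in $\Sigma$ are those of $D_{\sigma_{J(\lambda,k)}}$.
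\end{lem}

\begin{proof}
The representation $X$ is a quotient of $\Ind Q$, where $Q$ is a box with socle $\chi_\lambda$. The other constituents of $Q$ lie outside $\sP$. By (G4), the socle of $X$ therefore lies in the image of $\Ind\chi_\lambda$, which is contained in $D_0(\brho)\otimes v$. In this image, weights of $W(\brho)$ occur only in the socle. Moreover $\sigma$ is the greatest element of $W(\brho)$ in the cube of $\chi_\lambda$. Hence $X$ has socle $\sigma\otimes v$, and its constituents are the $\theta\ge\sigma$ in $\Ind Q$.

By Lemma~\ref{lem:box}, with $\omega=\omega_j$, the $j$-th path is one of
\[\omega-\eta<\omega,\qquad\omega>\omega-\eta<\omega-2\eta>\omega-3\eta,\qquad\omega-\eta<\omega<\omega+\eta<\omega+2\eta,\]
according as $k_j=0$, $1$ or $-1$. This gives the sets $C_j$. It also shows that the subrepresentation $X_\theta$ with cosocle $\theta$ consists of the weights between $\sigma$ and $\theta$.

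For $j\in\Jr$ we have $C_j\cap\{0,1\}=\{c\}$. For $j\notin\Jr$ we have $c=0$, and $1\in C_j$ exactly when $j\in J(\lambda,k)$. This proves the last assertion. It also shows that $X/\sigma$ has no constituent in $W(\brho)$.

If $\theta\in\JH(D_0(\brho))$, then all constituents of $X_\theta$ occur in $D_0(\brho)$, so $X_\theta\subset\pi^{K_1}$ by (G6). The map $X_\theta\to D_0(\brho)\otimes(V/\F v)$ kills the socle, hence is zero. Thus $X_\theta=D_\theta\otimes v$.
\end{proof}

For a subrepresentation $\pi_1$ put $V_\theta:=\{v:D_\theta\otimes v\subset\pi_1\}$ and $V_J:=V_{\sigma_J}$. Then $V_\theta\subset V_{\theta'}$ whenever $\theta'\le\theta$. Step 1 below is the weight cycling of \cite[\S19]{BP}. Under $(\Delta)$, the resulting description of $\pi_1^{K_1}$ is that of \cite{BHHMS4,Ber}.

\begin{prop}\label{prop:sub}
We have $V_\theta=V_{J(\theta)}$ for all $\theta\in\JH(D_0(\brho))$, and $V(\lambda,k)=V_{J(\lambda,k)}$ for all reduced positions. Under $(\Delta)$, the space $V_J=:V_{|J|}$ depends only on $|J|$, and $V_0\supset V_1\supset\dots\supset V_f$.
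\end{prop}

\begin{proof}
\textbf{Step 1.} We prove the first equality by induction on $|J(\theta)|$. Given $J$, take $\mu\in\sD^\rss$ with $J_\mu=J$, and let $\lambda$ be the first component of its position. No $t_j(\lambda)$ equals $y_j$, so $(\lambda,k)$ is a position for $k=(1,\dots,1)$.

Here $C_j=\{-1,0,1\}$ for $j\in J\setminus\Jr$, and $C_j=\{c\}$ otherwise. So every $\theta\ne\sigma_J$ in $\prod_jC_j$ occurs in $D_0(\brho)$ and satisfies $\sigma_{J(\theta)}<\sigma_J$. By induction $V_\theta\supset V_J$. Lemma~\ref{lem:span} then gives $V(\lambda,k)=V_J$.

Next, $J(\lambda^s,-k)=\{j:\ve_j(\lambda)=1\}=J-1$. By the last column of the table, the sets $C_j$ for $(\lambda^s,-k)$ contain the coordinates of every $\theta\in\JH(D_0(\brho))$ with $J(\theta)=J-1$. For such $\theta$, Lemma~\ref{lem:span} and \eqref{eq:Pi} give
\[g_\lambda V_J=V(\lambda^s,-k)\subset V_\theta\subset V_{J-1}.\]
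Going once around the cycle $J,J-1,J-2,\dots$ shows that these inclusions are equalities.

\textbf{Step 2.} We show that every Serre weight $\tau\subset\pi_2:=\pi/\pi_1$ lies in $\Sigma$. The module $N_2$ is generated at reduced positions, so $\chi_\tau=\chi_{\lambda,k}\in\Xi$ for a reduced position $(\lambda,k)$. By Lemma~\ref{lem:approx}(i), $\tau^{I_1}$ is spanned by the image of some $u_{\lambda,k}\otimes v$.

Suppose that $k_j=-1$ for some $j$. The weight $\tau$ contains a nonsplit extension of $\chi_\tau\alpha_j^{-1}=\chi_{\lambda,k+\mathbf 1_j}$ by $\chi_\tau$. By the same lemma, this extension is generated by the image of some $u_{\lambda,k+\mathbf 1_j}\otimes v'$. But the $I$-span of that vector does not contain $\chi_{\lambda,k}$.

Hence $k\ge0$, and so $\tau\subset\pi^{K_1}/\pi_1^{K_1}$. There is thus a $v\notin V_\tau$ with $v\in V_\theta$ for all $\theta<\tau$. If $\tau\notin\Sigma$, taking $\theta=\sigma_{J(\tau)}$ contradicts Step 1.

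\textbf{Step 3.} Let $X$ be as in Lemma~\ref{lem:span}, and let $J:=J(\lambda,k)$. If $v\in V(\lambda,k)$, then $v\in V_J$ because $D_{\sigma_J}\otimes v\subset X$. If $v\in V_J$, the image of $X$ in $\pi_2$ has no constituent in $\Sigma$, so it vanishes by Step 2. Thus $V(\lambda,k)=V_J$.

\textbf{Step 4.} Assume $(\Delta)$, and suppose that $j\notin J$ and $j+1\in J$. Define $\nu\in\sP^\rss$ with $J_\nu=J$ by $\nu_j=p-2-x_j$, $\nu_{j+1}=x_{j+1}+1$, and $\nu_i\in\{x_i,x_i+2\}$ elsewhere. Then $J_{\nu^s}$ is obtained from $J$ by exchanging $j$ and $j+1$. Applying \eqref{eq:Pi} to the position of $\nu$ gives $V_J=V_{J_{\nu^s}}$. So $V_J$ depends only on $|J|$. Finally, $V_{J\sqcup\{j\}}\subset V_J$ for $j\notin\Jr$, and such a $j$ exists.
\end{proof}

Under $(\Delta)$, two subrepresentations $\pi_1\subset\pi_1'$ thus give two flags in $V$. Choose a basis $(v_s)$ adapted to both, and define $a_s$ and $b_s$ by
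\[v_s\in V_i\iff i<a_s,\qquad v_s\in V_i'\iff i\le b_s.\]
The \emph{intervals of $\pi'$} are the nonempty $[a_s,b_s]$. They depend only on the relative position of the two flags. We have
\begin{equation}\label{eq:intervals}
\cW(\pi_1')/\cW(\pi_1)\cong\bigoplus_s\cW_{a_s,b_s},\qquad N'\cong\bigoplus_{s,\lambda}N_\lambda^{a_s,b_s}.
\end{equation}

\subsection{$K_1$-invariants of subquotients}

For a set $A$ of non-middle indices of $\mu\in\sP^\rss$, let $\mu^A\in\sP^\rss$ be obtained from $\mu$ by the exchanges $x_j\leftrightarrow x_j+2$ and $p-1-x_j\leftrightarrow p-3-x_j$ at $j\in A$.

The Koszul complex on the commuting elements $t_j^\rss,h_j$ is a minimal free resolution of $L_\mu$ \cite[Lemma~9.6]{HW}. So $\Tor^U_*(\F,L_\mu)$ is an exterior algebra on these $2f$ elements. We read off the following, where $m$ is the number of middle indices of $\mu$:
\begin{equation}\label{eq:tor}
\parbox{0.85\textwidth}{the characters of $\Tor^U_*(\F,L_\mu)$ are the $\chi_{\mu^A}^{-1}$; the $\chi_{\mu^A}^{-1}$-part has Poincar\'e polynomial $t^{|A|}(1+t)^{f+m}$, and its $i$-th term lies in degree $d(\mu)+2i-|A|$.}
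\end{equation}

\begin{prop}\label{prop:support}
Let $\pi'$ be a subquotient of $\pi$. Then $\Ext^*_I(\chi,\pi')=0$ for $\chi\notin\sP^\rss$, and $\Ext^*_{K_0}(\tau,\pi')=0$ for $\tau\notin\Sigma$. Moreover
\[\Ext^*_{K_0}(\sigma_J,\pi')\cong\Ext^*_I(\chi_{\nu(J)},\pi'),\]
where $\nu(J)_j:=x_j+2$ for $j\in J$, and $\nu(J)_j:=x_j$ otherwise.
\end{prop}

\begin{proof}
By \eqref{eq:Nprime}, Proposition~\ref{prop:sub} and \eqref{eq:layer}, $N'$ is a successive extension of modules $L_\mu$. The first claim follows from \eqref{eq:tor} and \eqref{eq:ss}. The second then follows from Proposition~\ref{prop:vanish}. The third holds because the cube of $\chi_{\nu(J)}$ meets $\Sigma$ only in $\sigma_J$.
\end{proof}

\begin{rem}
The characters of $\Tor^U_*(\F,N)$ are inverse to elements of $\sP$, and $\nu(J)\notin\sP$ when $J\not\subset\Jr$. So $\Ext^*_{K_0}(\tau,\pi)=0$ for all $\tau\notin W(\brho)$. For $f\ge2$ and our $\brho$, this answers the question in \cite[Rk.~3.1.2]{BHHMS5} of whether the axioms imply such a vanishing.
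\end{rem}

\begin{thm}\label{thm:K1}
Let $\pi'=\pi_1'/\pi_1$ be a subquotient of $\pi$. Then $\cW(\pi')=\cW(\pi_1')/\cW(\pi_1)$, and $\pi'[\m_{K_1}^n]\cong\cD^n(\cW(\pi'))$ for $n=1,2$.
\end{thm}

\begin{proof}
Write $W':=\cW(\pi_1')/\cW(\pi_1)\subset\pi'$. The main point is that
\begin{equation}\label{eq:claim}
\pi'[\m_{K_1}^2]/W'\text{ has no constituent in }\Sigma.
\end{equation}

\textbf{Step 1.} We prove \eqref{eq:claim} for $\pi'=\pi_2=\pi/\pi_1$. Here $W'$ is the image $W_2$ of $\cW\otimes V$. Suppose that \eqref{eq:claim} fails. Among the subrepresentations of $\pi_2[\m_{K_1}^2]$ that have irreducible cosocle in $\Sigma$ and are not contained in $W_2$, choose a minimal one $E$. Let $\sigma$ be its cosocle.

The socle of $E$ lies in $\Sigma$. So $E$ embeds in a direct sum of quotients $E'$ of $E$, each with irreducible socle $\tau\in\Sigma$. We claim that $[\rad E':\tau]\le1$. A nonzero map $\Proj_{\tG}\tau\to\rad E'$ lifts to $\rad E$. By minimality the lift lands in $W_2$, so it lifts further to $\cW\otimes V$, where its image is some $D_\tau\otimes v$. The image of the original map therefore contains $\tau$ only once. As this image has socle and cosocle $\tau$, it equals the socle of $E'$. This proves the claim.

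By Lemma~\ref{lem:Q}(ii), a surjection $\Proj_{\tG}\sigma\to E$ factors through $\im\phi$. By Lemma~\ref{lem:Q}(i) and Proposition~\ref{prop:support}, the resulting map $\im\phi\to\pi_2$ extends to $\Ind Q$. So $E$ lies in the $K_0$-span of the image of a map $Q\to\pi_2$.

By Lemma~\ref{lem:approx}(i), that image is generated by the class of a $\chi_\sigma$-eigenvector of $B^\vee$. This eigenvector is $u_{\lambda,k}\otimes v$, where $(\lambda,k)$ is the position of an element of $\sD^\rss$. Hence $k\ge0$, and the eigenvector is fixed by $K_1$. We conclude that $E\subset\pi^{K_1}/\pi_1^{K_1}$. The quotient of this representation by $W_2$ has no constituent in $\Sigma$, so $E\subset W_2$. This is a contradiction.

\textbf{Step 2.} In general, $\pi'[\m_{K_1}^2]$ is the kernel of $(\pi/\pi_1)[\m_{K_1}^2]\to(\pi/\pi_1')[\m_{K_1}^2]$. For $\sigma\in\Sigma$, Step 1 shows that any map $\Proj_{\tG}\sigma\to\pi'$ lands in $W_2\cap\pi'=W'$. This gives \eqref{eq:claim}, and hence $\cW(\pi')=W'$.

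\textbf{Step 3.} The socle of $\pi'$ lies in $\Sigma$, hence in $W'$. So $\pi'[\m_{K_1}^n]$ embeds in $\cD^n(W')$ by \eqref{eq:claim}. Conversely, by Proposition~\ref{prop:support} the inclusion $W'\subset\pi'$ extends to $\cD^n(W')$. This extension is injective, because it is injective on the socle.
\end{proof}

Combining this with \eqref{eq:intervals} and Lemma~\ref{lem:amalgam}, we obtain:

\begin{cor}\label{cor:explicit}
Under $(\Delta)$ we have $\pi'^{K_1}\cong\bigoplus_sD_{a_s,b_s}$ and $\pi'[\m_{K_1}^2]\cong\bigoplus_s\cD^2(\cW_{a_s,b_s})$.
\end{cor}

\subsection{Higher cohomology of subquotients}

Let $\nu\in\sP^\rss$ have $m$ middle indices. Divide its other indices into three sets: those outside $J_\nu$, those in $J_\nu\cap\Jr$, and those in $J_\nu\setminus\Jr$. Let $u$, $c$ and $d=d(\nu)$ be the respective cardinalities.

\begin{thm}\label{thm:ext}
Under $(\Delta)$ we have
\[\sum_n\dim\Ext^n_I(\chi_\nu,\pi')\,t^n=(1+t)^{f+m}\sum_s\sum_{i,j\ge0}\binom ui\binom cj\,t^{i+j}\,\kappa_d^{a_s,b_s}(\ell(\nu)+i-j).\]
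\end{thm}

\begin{proof}
Let $B_\lambda^{a,b}$ be the part of $N_\lambda^{a,b}$ with all $|k_j|\le2$. As an $I$-representation, $B'$ is the direct sum of the $B_\lambda^{a_s,b_s}$. By Lemma~\ref{lem:approx}(ii) it suffices to compute $\Tor^\Lambda_*(\F,B^{a,b}_\lambda)$. Here and below we keep only $\chi_\nu^{-1}$-parts. By the proof of that lemma, the truncation does not alter $\Tor^U_*$.

The module $B_\lambda^{a,b}$ is filtered by $|J(\lambda,k)|$, with layers $B_\lambda^{l,l}$. These are direct sums of truncations of the $L_\mu$, both over $U$ and over $\Lambda$. By \eqref{eq:tor}, only the $\mu=\nu^A$ contribute. For each of them \eqref{eq:ss} degenerates, because the degree decreases with the homological degree. If $A$ has $i$, $j$ and $n$ elements in the three sets, then $\ell(\mu)=L-n$, where $L:=\ell(\nu)+i-j$. The component $\lambda$ determines $A\cap\Jr$.

Suppose that $d=0$. Then $d(\mu)=|A\setminus\Jr|$, so the $n$-th $\Tor$ group of every layer lies in degree $2n-|A\cap\Jr|$. For degree reasons, the connecting maps between layers and the differentials of \eqref{eq:ss} all vanish. Summing \eqref{eq:tor} over the $A$ with $a\le L\le b$ gives the formula.

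Suppose that $d\ge1$. The connecting maps turn the groups $\Tor^\Lambda_*(\F,B_\lambda^{l,l})$, for varying $l$, into a filtered complex. Its associated graded is the analogous complex over $U$, which we compute by the K\"unneth formula.

For $j\notin\Jr$ not middle, the factor $\F[y_j,z_j]/(y_jz_j)$ has two layers, and its $\Tor$ groups have weight $0$. If $j\in J_\nu$, the relevant weight is nonzero, so the connecting map of this factor is an isomorphism. If $j\notin J_\nu$, the connecting map is zero for degree reasons. The graded complex is therefore a sum of exact Koszul complexes $\bigwedge^\bullet\F^d$. Each choice of $A$ outside the third set contributes $t^{i+j}(1+t)^{f+m}$ such complexes, with $\bigwedge^n$ placed in layer $L-n$ and shifted by $t^n$. Hence the complex over $\Lambda$ is also exact, with the same ranks.

The first page of the spectral sequence of the layers of $B_\lambda^{a,b}$ is the part $a\le l\le b$ of this complex. If $a<b$, the second page consists of a kernel in layer $a$ and a cokernel in layer $b$. In each Koszul complex their dimensions are $\binom{d-1}{L-a}$ and $\binom{d-1}{L-b-1}$. If $a=b$, these two numbers add up to $\binom d{L-a}$, as required.

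For $B_\lambda^{a,f}$ the cokernel vanishes, so the classes in layer $a$ are permanent cycles. By functoriality they are also permanent cycles for its quotient $B_\lambda^{a,b}$. There are thus no further differentials, and the formula follows.
\end{proof}

\subsection{The graded module of subquotients}

\begin{thm}\label{thm:gr}
Assume that $r=1$, and let $\pi'\ne0$ have interval $[a,b]$. Let $N''$ be $\bigoplus_\lambda N_\lambda^{a,b}$, with each summand shifted so as to be generated in degree $0$. Then $\gr_\m(\pi'^\vee)\cong N''$, compatibly with $H$.
\end{thm}

\begin{proof}
An element of degree $n$ in $N_\lambda^{a,b}$ has degree $\delta=\min\{n,n+\ell(\lambda)-a\}$ in $N''$. Lift the monomial generators of $N'$ to $H$-eigenvectors of $M'$. These generate $M'$. Each monomial of $N'$ then lifts to an eigenvector in $\m^\delta M'$, and these lifts form a topological basis of $M'$. We show that the relations of $N''$ hold in $\gr_\m M'$.

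Consider a minimal homogeneous relation, of degree $n$ in $N_\lambda^{a,b}$, which is an $H$-eigenvector. Its class in $\Tor_1$ comes from some layer $L_\mu$. By \eqref{eq:tor} its character is $\chi_\nu^{-1}$, where either $\nu=\mu$ and $n=d(\mu)+2$, or $\nu=\mu^{\{j\}}$ and $n=d(\mu)+1$. In both cases
\[d(\nu)\le n\le d(\nu)+2\qquad\text{and}\qquad n+\ell(\lambda)\le\ell(\nu)+2.\]
So its degree $\delta$ in $N''$ is at most $\delta_0+2$, where $\delta_0:=\min\{d(\nu),\ell(\nu)-a\}$.

Lift the coefficients of the relation to eigenvectors in $\m^\delta$, and evaluate it in $M'$. The result is a convergent sum of lifts of monomials $w_{\lambda'}^{k'}$, with character $\chi_\nu^{-1}$ and $|k'|>n\ge d(\nu)$. None of these is at the position of $\nu$. By Lemma~\ref{lem:gap}(ii), $|k'|\ge d(\nu)+3$ and $|k'|+\ell(\lambda')\ge\ell(\nu)+3$. So the sum lies in $\m^{\delta_0+3}M'\subset\m^{\delta+1}M'$, and the relation holds.

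We thus have a surjection $N''\to\gr_\m M'$. The module $N''$ is a successive extension of modules $L_\mu$, so it is free over $\F[\xi]$. Both sides have rank $\rk_SM'$. Hence the surjection is an isomorphism.
\end{proof}

\section{Global arguments}\label{sec:global}

Let $\pi$ be as in \eqref{eq:pi}, with $\brho$ $12$-generic. By \cite[Thm.~6.3(ii)]{Wa} and \cite[Prop.~6.4.6]{BHHMS1}, it has a central character and satisfies (A1) and (A2). By \cite[\S2.6]{BHHMS4}, $\Ext^i_I(\chi,\pi)$ vanishes for all $i$ when $\chi$ does not occur in $\pi^{I_1}$. This gives (A3). The same three assumptions hold, with $r=1$, for the representations of minimal level in \cite[Prop.~7.1.1]{BHHMS5}, where $p$ need only be unramified in $F$.

Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:D} are now special cases of Theorem~\ref{thm:K1}, Corollary~\ref{cor:explicit} and Theorem~\ref{thm:gr}. Theorem~\ref{thm:C} follows from Proposition~\ref{prop:support} and from Theorem~\ref{thm:ext} with $\nu=\nu(J)$. For this $\nu$ we have $m=0$, $u=f-|J|$, $c=|J\cap\Jr|$ and $d=|J\setminus\Jr|$.

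\begin{proof}[Proof of Corollary~\ref{cor:E}]
The formula holds for subrepresentations by \cite[Thm.~1.1.3(iii)]{Ber}. Its left-hand side is additive, because $D_\xi^\vee$ is exact on subquotients of $\pi$ \cite[Thm.~3.29]{BHHMS2}. By Theorem~\ref{thm:A}, its right-hand side is the length of $\cW(\pi_1')/\cW(\pi_1)$, which is additive as well.
\end{proof}

\begin{thebibliography}{BHHMS5}
\bibitem[AWZ]{AWZ} K.~Ardakov, F.~Wei, J.~J.~Zhang, \emph{Reflexive ideals in Iwasawa algebras}, Adv. Math. 218 (2008).
\bibitem[Ber]{Ber} L.~Bertoletti, \emph{Finite length for unramified $\GL_2$: beyond multiplicity one, non-semisimple case}, arXiv:2607.23129.
\bibitem[Br]{Br} C.~Breuil, \emph{Sur un probl\`eme de compatibilit\'e local-global modulo $p$ pour $\GL_2$}, J. reine angew. Math. 692 (2014).
\bibitem[BHHMS1]{BHHMS1} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Gelfand--Kirillov dimension and mod $p$ cohomology for $\GL_2$}, Invent. Math. 234 (2023).
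\bibitem[BHHMS2]{BHHMS2} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Conjectures and results on modular representations of $\GL_n(K)$ for a $p$-adic field $K$}, Mem. Amer. Math. Soc. (2025).
\bibitem[BHHMS4]{BHHMS4} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Finite length for unramified $\GL_2$}, arXiv:2501.03644.
\bibitem[BHHMS5]{BHHMS5} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{On the constituents of the mod $p$ cohomology of Shimura curves}, arXiv:2506.16293.
\bibitem[BP]{BP} C.~Breuil, V.~Pa\v sk\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. 216 (2012).
\bibitem[DLLM]{DLLM} A.~Dotto, D.~Le, B.~V.~Le Hung, S.~Morra, \emph{A note on finite length for $\GL_2$}, arXiv:2611.20896.
\bibitem[HW]{HW} Y.~Hu, H.~Wang, \emph{On the mod $p$ cohomology for $\GL_2$: the non-semisimple case}, Camb. J. Math. 10 (2022).
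\bibitem[Ko]{Ko} J.~Kohlhaase, \emph{Smooth duality in natural characteristic}, Adv. Math. 317 (2017).
\bibitem[LMS]{LMS} D.~Le, S.~Morra, B.~Schraen, \emph{Multiplicity one at full congruence level}, J. Inst. Math. Jussieu 21 (2022).
\bibitem[LvO]{LvO} H.~Li, F.~van Oystaeyen, \emph{Zariskian filtrations}, Kluwer, 1996.
\bibitem[Ve]{Ve} O.~Venjakob, \emph{On the structure theory of the Iwasawa algebra of a $p$-adic Lie group}, J. Eur. Math. Soc. 4 (2002).
\bibitem[Wa]{Wa} Y.~Wang, \emph{On the mod $p$ cohomology for $\GL_2$}, J. Algebra 636 (2023).
\bibitem[Zh]{Zh} J.~Zhao, \emph{Ramified tori and Gelfand--Kirillov dimension of mod $p$ representations}, with an appendix by Y.~Hu, arXiv:2611.04350.
\end{thebibliography}
\end{document}
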